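# Exact scaling of the gradient percolation hull under a strong Allee effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge of a species' range is often set by an environmental gradient $g$. With a strong Allee effect, simulations indicate a first-order percolation transition at this edge and a hull width $w\propto g^{-0.26}$. A later linear theory suggests the exponent $1/4$. We solve a birth-death model with a strong Allee effect on the same lattice and in the same gradient. We prove that its transition is first order, that $w\propto g^{-1/3}$, and that the rescaled hull converges to an explicit functional of the directed landscape. For the model originally simulated we argue, without proof, that $0.26$ is a transient on the way to $1/3$.

---

There is safety in numbers, except for those at the edge of the crowd. Many organisms need neighbors to reproduce or to survive harsh weather, so their per-capita growth rate falls when they become rare. This Allee effect [1] is called strong if small populations decline to extinction. The classical example is Volterra's equation for the population size $P$ [2],

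$$\frac1P\frac{dP}{dt}=-c_0+c_1P-c_2P^2,\qquad c_0,c_1,c_2>0. \tag{1}$$

If $c_1^2>4c_0c_2$, both extinction and a positive population are stable. In an environment that changes gradually across space, the two states meet along a fluctuating line.

Gradient percolation describes this line as the hull of the largest populated cluster. For independent sites, its width scales with the gradient as $w\propto g^{-a}$, where $a=\nu/(\nu+1)=4/7$ and $\nu$ is the correlation length exponent [3,4]. Gastner, Oborny, Ryabov and Blasius [5] simulated a gradient Allee process (GAP), in which births require a pair of neighbors. They found evidence of a first-order transition and measured $a=0.26(1)$, but had no scaling relation for this value. Gastner, Markou, Pruessner and Draief [6] later obtained $a=1/4$ for a majority-vote model by approximating its hull with a damped Edwards–Wilkinson equation. They suggested that the same exponent applies more widely, with the GAP as an example.

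Is $1/4$ then the exponent of first-order gradient percolation? In this Letter, we show that in general it is not. We introduce an Allee process whose hull can be analyzed without approximation and prove that $a=1/3$, the growth exponent of the Kardar–Parisi–Zhang (KPZ) class [7]. We also obtain the exact threshold, the scaling function of the transition and the limiting law of the hull. The theorem concerns this new process. Its consequences for the GAP are predictions.

As in Ref. [5], the sites are the cells of a honeycomb and are either populated ($A$) or vacant ($\emptyset$). We label them by integers $(x,y)$ with $x+y$ even, so that the six neighbors are $(x\pm1,y\pm1)$ and $(x,y\pm2)$. The birth attempt rate is $b(x)=\max(gx,0)$. We call $(x+1,y\pm1)$ the *parents* of $(x,y)$, and $(x-1,y+1)$ its *windward neighbor*. There are two rules.

- $2A\to3A$: A vacant site whose two parents are populated becomes populated at rate $b(x)$.
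- $A\to\emptyset$: At each integer time (a "winter"), all individuals whose windward neighbor is vacant die.

We call this model the seasonal Allee process (SAP). Its Allee effect is strong. A newborn has the same value of $y-x$ as one of its parents, and each winter kills all individuals with the largest value. Hence every finite population dies out, however large $b$ is.

We start with all sites $x\ge1$ populated and observe the lattice just after a winter. The law of the configuration converges to a steady state, in which the populated sites form a single cluster $\{x\ge X(y)\}$ with $|X(y+1)-X(y)|=1$ (see supplement). Let $p_{lc}$ be the probability that a given site belongs to this cluster. Let $\bar x$ and $w$ be the mean and standard deviation of $X(y)$, with even and odd $y$ weighted equally. One could instead sample the hull by length. Since each unit of $y$ carries between one and two hull edges, this changes $w$ asymptotically by at most a factor $\sqrt2$ and does not affect the exponent.

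To describe the limit, we need the directed landscape $\mathcal L(q,s;q',s')$ [8]. It is the scaling limit of the weight of the best directed path from position $q$ at time $s$ to position $q'$ at time $s'$ in a random medium. We discount the later parts of the path exponentially and define

$$h_m(q)=\sup_{q_0=q,\;q_1,\dots,q_{m^2}}\ \sum_{i=0}^{m^2-1}e^{-i/m}\,\mathcal L\Big(q_i,\frac im;\,q_{i+1},\frac{i+1}m\Big). \tag{2}$$

**Theorem.** *As $m\to\infty$, $h_m(q)$ converges in probability to a limit $h(q)$. Its distribution function $F$ does not depend on $q$. It has finite moments of all orders, a mean $\mu<-0.67$ and a standard deviation $c_w>0$. Put $\ell=(2/g)^{1/3}$. In the steady state of the SAP, the following hold as $g\to0^+$.*

*(a) The transition is first order with threshold $b_p=2$: $p_{lc}\to0$ if the site's rate $b$ tends to a value below $2$, and $p_{lc}\to1$ if it tends to a value above $2$. If $(b-2)/(g\ell)$ tends to a continuity point $s$ of $F$, then $p_{lc}\to F(s)$.*

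*(b) The width and the mean position of the hull are*

$$w=[c_w+o(1)]\,(2/g)^{1/3},\qquad \bar x=2/g+[\mu+o(1)]\,(2/g)^{1/3}. \tag{3}$$

*(c) The finite-dimensional distributions of $q\mapsto[X(\lfloor2\ell^2q\rfloor)-2/g]/\ell$ converge to those of $h$.*

The proof is in the supplement. Part (a) establishes for the SAP the scaling form $p_{lc}=f\big((b-b_p)g^{a-1}\big)$ that Ref. [5] inferred for the GAP from a data collapse, with $a=1/3$. Part (b) contains a second departure from the linear theory, which centers the hull on the threshold. Here the population protrudes into the unfavorable region by a distance of order $w$. We do not have closed forms for $\mu$ and $c_w$.

Why is the exponent $1/3$? In a frame that moves with the winter losses, the SAP is a corner growth process [9] whose rates depend on how far the front has advanced. We show that the displacement of the hull is, to leading order, half of

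$$Y=\max_{z_0,z_1,\dots}\ \sum_{j\ge0}\Big(1-\frac1N\Big)^j\xi(z_j),\qquad N\simeq\frac2g. \tag{4}$$

The maximum runs over lineages, in which each site $z_{j+1}$ is a parent of $z_j$, and the $\xi(z)$ are independent shifted waiting times. The gradient thus gives the hull a memory of $N$ generations, over which the best lineage fluctuates by $N^{1/3}$. The hull exponent equals the growth exponent of a free front, and this relation takes the place of $a=\nu/(\nu+1)$. A similar cutoff determines the width of interfaces that are reset at random times [10]. There the steady state is a mixture of free interfaces of different ages, whereas the damping in Eq. (4) changes which lineage is optimal.

What does this imply for the GAP? Unlike the SAP, it has deaths in the interior of the population, and our proof does not cover it. The following argument is heuristic. Without detailed balance, the birth rate $b_p(s)$ at which a straight front stands still generally depends on its slope $s$. This is known from simulations of a square-lattice relative of the GAP [11]. Near the threshold the front velocity is $-\kappa[b-b_p(s)]$ with $\kappa>0$. Expanding in $s$ gives

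$$\partial_tX=\sigma\,\partial_y^2X+\frac\lambda2(\partial_yX)^2-\kappa g\,(X-x_p)+\eta,\qquad\lambda=\kappa\,b_p''(0), \tag{5}$$

where $gx_p=b_p(0)$, $\sigma$ is a stiffness and $\eta$ is white noise of strength $D$. Reference [6] treats the case $\lambda=0$, for which $w^2=D/(4\sqrt{\sigma\kappa g})$. Rescaling Eq. (5) shows that this result requires

$$g\gg g_\times=\lambda^4D^2/(\kappa\sigma^5). \tag{6}$$

For $g\ll g_\times$, universality and the standard KPZ amplitude [12] lead us to predict

$$w\simeq c_w\big(\mathcal A^2|b_p''(0)|/2g\big)^{1/3}. \tag{7}$$

Here $\mathcal A$ is the variance of the increments of a free front per unit of $y$, and $c_w$ is the constant of the theorem. As a check, the corner growth velocity [9] gives $b_p(s)=2/(1-s)$ for the SAP, and $\mathcal A=1$, so Eq. (7) reproduces Eq. (3).

The GAP rules have sixfold symmetry, which makes a gradient expansion of the mean-field equation isotropic below sixth order. We therefore expect a small $\lambda$, and Eq. (6) then allows a wide range of gradients with an apparent exponent close to $1/4$. This would account for the measured $0.26(1)$. The prediction can be tested by measuring $b_p$ for tilted gradients.

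In summary, a local birth-death process with a strong Allee effect has a provably first-order gradient percolation transition, with a hull of width $g^{-1/3}$ that varies over distances $g^{-2/3}$. The exponent $1/4$ is therefore not universal. We expect $1/3$ whenever the threshold has nonzero curvature as a function of the front's orientation. Proving this for the GAP remains open.

## Supplement

Angle brackets denote expectation and $\|\cdot\|_p$ is the $L^p$ norm. Positive constants $c,C,C_0,C_1$ do not depend on $g$ or on the parameters $n,m$ below. The gradient $g$ is small throughout.

### Exact recursion for the steady state

Call a configuration *compact* if the parents of every populated site are populated. The initial state is compact, and births preserve compactness. Every site is a parent of its windward neighbor. In a compact configuration, $(x,y)$ is therefore populated after the winter exactly if $(x-1,y+1)$ was populated before. So the winter translates the population by $(1,-1)$, and compactness holds at all times.

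It follows that any two populated sites are connected through a common ancestor. Moreover, if $(x,y)$ is populated, so are $(x+1,y\pm1)$ and $(x+2,y)$. This gives the shape stated in the main text.

In the coordinates $(\lfloor t\rfloor-x,\ y+\lfloor t\rfloor)$, only births remain. A site with first coordinate $k$ has birth rate $b(\lfloor t-k\rfloor)$ once its parents are populated. Write its birth time as $k+u$ and define

$$S(u)=\int_0^ub(\lfloor r\rfloor)\,dr .$$

The function $S$ is convex and is strictly increasing on $[1,\infty)$. Let $u'$ be the larger $u$-value of the two parents. The site becomes eligible at time $k+u'-1$, so

$$S(u)=S(u'-1)+\omega, \tag{S1}$$

where the $\omega$ are independent exponential variables of mean 1.

Return to the original coordinates at an integer time $t$. Equation (S1) is a recursion from column $x+1$ to column $x$, started from the minimal value $u=1$ in column $t+1$. A site with $x\le t+1$ is populated exactly if $u\le x$. For the purpose of computing the law at time $t$, we may attach the $\omega$ to fixed sites $(x,y)$. The recursion is monotone, so $u(x,y)$ then increases with $t$. Its limit, which is finite by Lemma 2 below, is a translation-invariant solution of Eq. (S1). This proves convergence to a steady state, in which

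$$X(y)\le x\iff(x,y)\text{ is populated}\iff u(x,y)\le x\qquad(x+y\text{ even}). \tag{S2}$$

Now set

$$u_*=1+2/g,\qquad N=\lfloor u_*\rfloor,\qquad\gamma=1-1/N,$$

$$v=u-u_*,\qquad H=S(u)-S(u_*),\qquad\xi=\omega-2.$$

Then $2<gN\le3$. Regard $R(H)=gv$ as an increasing function of $H$. Since $S(u)-S(u-1)=g(u-1)$ for $u\ge1$, Eq. (S1) becomes

$$H(z)=H'-R(H')+\xi(z)=\gamma H'+\delta(H')+\xi(z). \tag{S3}$$

Here $H'$ is the larger $H$-value of the parents of $z$, and $\delta(H)=H/N-R(H)$. The function $H-R(H)=S(u-1)-S(u_*)+2$ is nondecreasing.

We need three elementary bounds:

$$|v|\le|H|,\qquad 0\le H-gNv\le g|v|(|v|+1),\qquad0\le\delta(H)\le\frac{3(H^2+|H|)}{N^2}. \tag{S4}$$

For the first, convexity shows that $H/v\ge S(u_*)/(u_*-1)\ge g(u_*-1)/2=1$. The second follows from $H-gNv=g\int_{u_*}^u(\lfloor r\rfloor-N)\,dr$. The third combines the first two.

### Estimates for lineages

A *path* is a sequence $z_0,z_1,\dots$ in which $z_{i+1}$ is a parent of $z_i$. The weight of its first $j$ steps is $W_j=\sum_{i<j}\xi(z_i)$. Let $T(z,z')$ be the largest weight of a path from $z$ to $z'$. Let $M_j$ be the largest weight of a path with $j$ steps from the origin. This is centered exponential last passage percolation, and we use three published results.

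**(A)** [13] If $z'-z=(j,k)$ with $j\ge1$ and $|k|\le j/2$, then for all $s\ge0$,

$$\Pr\Big(\big|T(z,z')+j-\sqrt{j^2-k^2}\big|>sj^{1/3}\Big)\le Ce^{-cs}.$$

**(B)** [14] In the scaled coordinates $(q,s)=\big(y/(2N^{2/3}),\,x/N\big)$, the field $T/(2N^{1/3})$ converges in law to $\mathcal L$ as $N\to\infty$, uniformly on compact subsets of $\{s<s'\}$. The limit is continuous and translation invariant.

**(C)** [8,15] The variable $\mathcal L(0,0;0,s)$ is distributed as $s^{1/3}\chi_2$, and $\sup_q\mathcal L(0,0;q,1)$ as $2^{-2/3}\chi_1$. Here $\chi_2$ and $\chi_1$ have the GUE and GOE Tracy–Widom laws, and $\langle\chi_1\rangle=-1.2065\ldots$

Omitting the weight of the last site, as we do, does not affect these statements. The next lemma uses a standard path-extension argument (compare Ref. [16]).

**Lemma 1.** *Consider all paths with at most $n$ steps that begin or end in the segment $x=0$, $|y|\le n^{2/3}$. Let $\Xi_n\ge0$ be the maximum over these paths of $n^{-1/3}W+n^{-2/3}|\Delta y|$, where $W$ is the path's weight and $\Delta y$ its displacement. For all sufficiently large $n$ and all $s\ge0$, $\Pr(\Xi_n>s)\le Ce^{-cs}$.*

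*Proof.* Consider the paths that begin in the segment. Sort them by $r=\lfloor y_{\rm end}/n^{2/3}\rfloor$, so that $|\Delta y|\le(|r|+2)n^{2/3}$. Let $\mathcal E_r$ be the event that a path of class $r$ has $W>(s-|r|-2)n^{1/3}$. Put $z^-=(-2n,0)$, and let $z^+$ be a site in column $4n$ with $|y-rn^{2/3}|\le1$.

Reveal the columns $0,1,\dots$ until such a path is first found. The best path from its end to $z^+$ uses only unrevealed columns. The best path from $z^-$ to its start uses only negative columns. By (A), these two independent extensions each have weight at least $-C_0n^{1/3}$ with probability at least $1/2$. Hence

$$\Pr(\mathcal E_r)\le4\Pr\Big(T(z^-,z^+)>(s-|r|-2-2C_0)n^{1/3}\Big).$$

For $z^+-z^-=(j,k)$ we have $j=6n$ and $|k|\le3n$. Also $j-\sqrt{j^2-k^2}\ge k^2/(2j)\ge(r^2/24-1)n^{1/3}$. By (A),

$$\Pr(\mathcal E_r)\le Ce^{-c(s-|r|+r^2/24)},$$

and we sum over $r$. Paths that end in the segment are treated in the same way, with left and right interchanged. ∎

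Define $Y(z)$ by Eq. (4) with $z_0=z$. The largest $|\xi|$ reachable in $j$ steps is almost surely $O(\ln j)$. The series therefore converges uniformly over paths, and the maximum is attained. If $Y'$ is the larger value at the parents, then $Y(z)=\gamma Y'+\xi(z)$. We write $Y$ for the value at the origin.

Cut a path into blocks of $n$ steps, with $n$ even, and put $\alpha=\gamma^n$. Let $U_i$ be the weight of block $i=0,1,\dots$ Let $\Delta_i\ge0$ be the largest weight of an initial or final piece of that block. The path's value in Eq. (4) is $\sum_i\alpha^iB_i$, where $B_i=\sum_{j<n}\gamma^j\xi(z_{in+j})$.

Summation by parts gives $B_0=\alpha U_0+(1-\gamma)\sum_{j=1}^n\gamma^{j-1}W_j$. Each $W_j$ in this sum lies between $U_0-\Delta_0$ and $\Delta_0$. The same holds in every block, so

$$U_i-(1-\alpha)\Delta_i\ \le\ B_i\ \le\ \alpha U_i+(1-\alpha)\Delta_i . \tag{S5}$$

### Removing the nonlinearity

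**Lemma 2.** *For every $p\ge1$, $\|H\|_p+\|Y\|_p\le C(p)N^{1/3}$. Moreover, $\langle|H-Y|\rangle\le CN^{-1/6}$.*

*Proof. Lower bound.* Iterate Eq. (S3) along any path and use $\delta\ge0$. The initial value $-S(u_*)$ contributes a term that vanishes as $t\to\infty$, so $H\ge Y$.

Take $n=2N$ and the best path through all the sites $(in,0)$. Equation (S5) gives $Y\ge\sum_i\alpha^i(U_i-\Delta_i)$ with $\alpha\le e^{-2}$. By (A) and Lemma 1, the right side has $L^p$ norm at most $C(p)N^{1/3}$.

*Upper bound.* Let $K$ be the value of $H$ corresponding to $v=N^{1/3}$. Then $0<K\le CN^{1/3}$ by Eq. (S4), and $R(K)\ge2N^{-2/3}$.

At finite $t$, follow the path from the origin that always steps to the parent with the larger $H$. Let $j\ge1$ be the first index with $H(z_j)\le K$. It exists because the initial value is negative. For $1\le i<j$ we have $R(H(z_i))\ge R(K)$. At index $j$, monotonicity gives $H(z_j)-R(H(z_j))\le K-R(K)$. Summing Eq. (S3) yields $H\le K+W_j-jR(K)$. Hence, uniformly in $t$,

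$$H\le K+\sup_{j\ge1}\big(M_j-2jN^{-2/3}\big).$$

Apply Lemma 1 with $n=lN$ to each range $(l-1)N<j\le lN$. For $s\ge1$,

$$\Pr(H>K+sN^{1/3})\le C\sum_{l\ge1}e^{-c(s+2l-2)l^{-1/3}}\le C\sum_{l\ge1}e^{-c\max(s,l)^{2/3}}.$$

This decays faster than any power of $s$. Together with $Y\le H$ and the lower bound, it proves the moment estimates.

*Difference.* Let $Z=H-Y\ge0$. Along the same kind of path, now in the steady state,

$$Z(z_j)\le\gamma Z(z_{j+1})+\delta(H(z_{j+1})).$$

The site $z_j$ is one of $j+1$ candidates. By Eq. (S4) and the moment estimates,

$$\langle\delta(H(z_j))\rangle\le(j+1)^{1/6}\|\delta(H)\|_6\le C(j+1)^{1/6}N^{-4/3}.$$

After $J$ iterations, the remainder has mean at most $\gamma^J(J+1)\langle Z\rangle$, which tends to 0. Therefore

$$\langle Z\rangle\le CN^{-4/3}\sum_{j\ge1}\gamma^{j-1}(j+1)^{1/6}\le CN^{-1/6}.\qquad∎$$

### The scaling limit

**Lemma 3.** *The limit $h(q)=\lim_mh_m(q)$ exists in probability. For finitely many sites $z$ whose scaled coordinates tend to points $(q,0)$, the variables $Y(z)/(2N^{1/3})$ converge jointly in law to the corresponding $h(q)$.*

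*Proof.* Fix a large integer $m$ and take $n=2\lfloor N/(2m)\rfloor$. Then $\alpha\to e^{-1/m}$ as $N\to\infty$. For large $N$, both $1-\alpha$ and $\ln(1/\alpha)$ lie in $[1/(2m),2/m]$. Define

$$Y_m=\max\sum_{i<m^2}\alpha^iU_i,$$

where the maximum runs over paths from the origin. We first show that $Y_m$ approximates $Y$, and then take the limit of $Y_m$.

*A bound valid for all paths.* Cut each column $x=in$ into segments $rn^{2/3}\le y<(r+1)n^{2/3}$. Let $\Xi^{(i,r)}$ be a translate of $\Xi_n$ that covers this segment. By Lemma 1 and a union bound with $C_1$ large, there is a random $\Lambda\ge0$ with $\Pr(\Lambda>s)\le Ce^{-cs}$ such that

$$1+\Xi^{(i,r)}\le\Lambda+C_1\ln(2+i+|r|)\qquad\text{for all }i\ge0,\ r\in\mathbb Z.$$

For a path from the origin, let $r_i$ be the segment it visits in column $in$, and put

$$Q=\sum_{i\ge0}\alpha^i|r_{i+1}-r_i|<\infty .$$

Since $r_0=0$, both $|r_i|$ and $|r_{i+1}|$ are at most $\alpha^{-i}Q$. Thus every path satisfies

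$$\Delta_i\le n^{1/3}\Theta_i,\qquad U_i\le n^{1/3}\big(\Theta_i-|r_{i+1}-r_i|\big), \tag{S6}$$

where

$$\Theta_i=\Lambda+C_1\big[\ln(3+i)+2i/m+\ln(1+Q)\big].$$

The geometric weights $(1-\alpha)\alpha^i$ have mean at most $2m$, so

$$\bar\Theta:=(1-\alpha)\sum_i\alpha^i\Theta_i\le\Lambda+C\ln m+C\ln(1+Q). \tag{S7}$$

*The optimal paths do not wander far.* Let $\pi$ be optimal for $Y$. Let $\tilde\pi$ be optimal for $Y_m$, extended beyond its last block with constant $r_i$. Equations (S5) and (S6) give

$$Y\le n^{1/3}\big[2m\bar\Theta(\pi)-Q(\pi)/2\big],\qquad Y_m\le n^{1/3}\big[2m\bar\Theta(\tilde\pi)-Q(\tilde\pi)\big]. \tag{S8}$$

Let $\Omega$ be the event that $\Lambda\le\ln m$ and that $Y$ and $Y_m$ both exceed $-m^2n^{1/3}$. Lemma 2 controls $Y$. The best path through the sites $(in,0)$ bounds $Y_m$ from below by a variable of $L^1$ norm at most $Cmn^{1/3}$. By Markov's inequality, $\Pr(\Omega)\to1$ as $m\to\infty$, uniformly in large $N$.

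On $\Omega$, Eqs. (S7) and (S8) give, for both paths,

$$Q/2\le m^2+Cm\,[\ln m+\ln(1+Q)].$$

For large $m$, this implies $Q\le m^3$. Consequently $\bar\Theta\le C\ln m$ and $\sum_{i\ge m^2}\alpha^i\Theta_i\le Cm^2e^{-m/2}$.

*Comparison of $Y$ and $Y_m$.* Apply the upper bound in Eq. (S5) to $\pi$, using $B_i\le\Delta_i$ for $i\ge m^2$. On $\Omega$,

$$Y\le\alpha Y_m+Cn^{1/3}\ln m .$$

Next follow $\tilde\pi$ for $m^2$ blocks, to a site $\tilde z$, and continue optimally for $Y(\tilde z)$. On $\Omega$, the lower bound in Eq. (S5) gives

$$Y\ge Y_m-Cn^{1/3}\ln m+\alpha^{m^2}Y(\tilde z).$$

The site $\tilde z$ is determined by the columns $x<m^2n$, so $Y(\tilde z)$ has the same law as $Y$. Combining the two bounds, on $\Omega$,

$$|Y-Y_m|\le CN^{1/3}m^{-1/3}\ln m+C|Y|/m+e^{-m/2}|Y(\tilde z)|.$$

By Lemma 2, for every $\varepsilon>0$,

$$\lim_{m\to\infty}\limsup_{N\to\infty}\Pr\big(|Y-Y_m|>\varepsilon N^{1/3}\big)=0. \tag{S9}$$

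By translation invariance, the same holds from any starting site.

*Limit at fixed $m$.* The variable $Y_m$ is a maximum, over the block endpoints, of a weighted sum of $m^2$ values of $T$. If the scaled endpoints are restricted to $|q_i|\le L$, then (B) gives convergence to the similarly restricted version of Eq. (2). The restricted suprema increase to $h_m$ as $L\to\infty$.

At fixed $m$, Eqs. (S7) and (S8) and the lower bound on $Y_m$ show that $Q(\tilde\pi)$ and $Y_m/N^{1/3}$ are tight as $N\to\infty$. The probability that the restriction changes $Y_m$ therefore tends to 0 as $L\to\infty$, uniformly in large $N$. Hence $h_m$ is finite and $Y_m/(2N^{1/3})\to h_m$ in law. This convergence holds jointly for finitely many starting sites and values of $m$.

Applying Eq. (S9) to two values of $m$ shows that $h_m(q)$ is Cauchy in probability. Applying it once more transfers the convergence from $Y_m$ to $Y$. ∎

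### Proof of the theorem

Lemma 3 constructs $h$, and its law does not depend on $q$ because $\mathcal L$ is translation invariant. By Lemma 2, all moments of $Y/(2N^{1/3})$ converge to those of $h$, which are finite.

*Positive variance.* Take $n$ as in Lemma 3 and the best path from the origin to $(n,0)$. Equation (S5) gives

$$Y\ge U_0-(1-\alpha)\Delta_0+\alpha Y(n,0),\qquad U_0=T\big((0,0),(n,0)\big).$$

Equivalently,

$$U_0\le[Y-\langle Y\rangle]-\alpha[Y(n,0)-\langle Y\rangle]+(1-\alpha)\big(\langle Y\rangle+\Delta_0\big).$$

Take the $L^2$ norm of the positive part, divide by $2N^{1/3}$ and let $N\to\infty$. By (B), (C) and Lemmas 1 and 2,

$$m^{-1/3}\,\|\max(\chi_2,0)\|_2\le2c_w+C/m.$$

The norm on the left is positive. Choosing $m$ large proves $c_w>0$.

*Negative mean.* Summation by parts in Eq. (4) gives

$$Y\le(1-\gamma)\sum_{j\ge1}\gamma^{j-1}M_j .$$

Lemma 1 confines the optimal endpoint for $M_j$ to $|y|=O(j^{2/3})$ in probability. So (B) and (C) give $M_j/(2j^{1/3})\to2^{-2/3}\chi_1$ in law. The means converge too, by (A) and Lemma 1. Therefore

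$$\mu\le\Gamma(4/3)\,2^{-2/3}\langle\chi_1\rangle<-0.67 .$$

*Parts (a)–(c).* Equation (S4) gives $v=H/(gN)+O\big((H^2+|H|)/N\big)$. Also $gN\to2$ and $N^{1/3}/\ell\to1$. By Lemma 2, $(u-2/g)/\ell$ differs from $Y/(2N^{1/3})$ by a term that tends to 0 in probability. All its moments are bounded because $|v|\le|H|$.

By Eq. (S2), $p_{lc}=\Pr(u\le x)$, and the law of $u$ is the same at every site. Since $(x-2/g)/\ell=(b-2)/(g\ell)$ for $x>0$, this proves (a).

Equation (S2) also shows that $X(y)$ has the law of $u$ rounded up to the next integer with the parity of $y$. Rounding changes $u$ by less than 2, so convergence of the first two moments proves (b).

Finally, choose finitely many sites with $y_l=\lfloor2\ell^2q_l\rfloor$ and $x_l=2/g+s_l\ell+O(1)$. Translate them by an even number of columns within distance 1 of $2/g$. Their scaled coordinates then tend to $(q_l,0)$, because $\ell/N\to0$. By Eq. (S2) and Lemma 3,

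$$\Pr\big(X(y_l)\le x_l\text{ for all }l\big)=\Pr\big(u(x_l,y_l)\le x_l\text{ for all }l\big)\to\Pr\big(h(q_l)\le s_l\text{ for all }l\big)$$

whenever the $s_l$ are continuity points of $F$. This proves (c). ∎
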